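# Monochromatic paths form a strict hierarchy between ADS and CAC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathsf{psRT}^2_k$ state that every $k$-coloring of pairs has an infinite monochromatic increasing path. It is equivalent to the Podelski–Rybalchenko termination theorem for $k$ relations. We prove that for every $k\ge2$, $\mathsf{psRT}^2_k$ does not imply $\mathsf{psRT}^2_{k+1}$, even over $\omega$-models. This settles a problem left open by Steila and Yokoyama and by Patey. In contrast, we prove that Ramsey's theorem for transitive $k$-colorings is equivalent to $\mathsf{ADS}$ for every $k\ge 2$, answering a question of Hirschfeldt and Shore.

## 1. Introduction

The principle $\mathsf{CAC}$ says that every infinite poset has an infinite chain or antichain. The principle $\mathsf{ADS}$ says that every infinite linear order has an infinite ascending or descending sequence. Hughes [3] studies $\mathsf{CAC}$ for posets contained in the usual order of $\mathbb N$, a restriction equivalent to $\mathsf{CAC}$ over $\mathsf{RCA}_0$. We study finitely many such posets that together cover the usual order.

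Write $[k]=\{1,\dots,k\}$. A **$k$-cover** of $V\subseteq\mathbb N$ is a tuple $(R_1,\dots,R_k)$ of transitive relations whose union is the order $<$ on $V$. An **$R_c$-chain** is an increasing sequence whose consecutive terms are related by $R_c$. Consider two families of principles.

* $\mathsf{psRT}^2_k$, also called $\mathsf{WRT}^2_k$: for every $f:[\mathbb N]^2\to[k]$ there are $x_0<x_1<\cdots$ with $f(x_n,x_{n+1})$ constant.
* $\mathsf{TrRT}^2_k$: every $f:[\mathbb N]^2\to[k]$ whose color classes are all transitive has an infinite homogeneous set.

The first is equivalent to the statement that every $k$-cover of $\mathbb N$ has an infinite chain in one of its relations. In one direction, take the transitive closure of each color. In the other, color a pair by the least $c$ such that it lies in $R_c$. The second principle is the special case of covers by pairwise disjoint relations.

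The usual way to reduce the number of colors is to merge two of them. It fails for both families, because a union of transitive relations need not be transitive.

### Previous results

Hirschfeldt and Shore [2] proved $\mathsf{TrRT}^2_2\leftrightarrow\mathsf{ADS}$ and $\mathsf{CAC}\to\mathsf{TrRT}^2_k$. They asked whether the principles $\mathsf{TrRT}^2_k$ form a strict hierarchy. Lerman, Solomon and Towsner [4] separated $\mathsf{ADS}$ from $\mathsf{CAC}$. Towsner [9] showed that all the $\mathsf{TrRT}^2_k$ together with $\mathsf{WKL}$ do not imply $\mathsf{CAC}$, and restated the question.

Murakami, Yamazaki and Yokoyama [5] placed $\mathsf{psRT}^2_k$ between $\mathsf{ADS}$ and $\mathsf{CAC}$. Patey [6] and Steila (see [8]) proved $\mathsf{psRT}^2_2\leftrightarrow\mathsf{ADS}$, and Patey separated $\mathsf{psRT}^2_k$ from $\mathsf{CAC}$. Steila and Yokoyama [8] proved that $\mathsf{psRT}^2_k$ is equivalent to the termination theorem [7] for $k$ relations: *a relation is well-founded if its transitive closure is contained in a union of $k$ well-founded relations.* They record as open whether $\mathsf{psRT}^2_k$ implies $\mathsf{psRT}^2_{k+1}$, and Patey records as open the strength of $\mathsf{psRT}^2_k$ for $k>2$.

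To my knowledge, neither hierarchy question had been answered for any $k\ge2$.

### New results

**Theorem A.** For every $j\ge2$ there are a computable stable coloring $f:[\mathbb N]^2\to[j+1]$ and an $\omega$-model of $\mathsf{RCA}_0+\mathsf{psRT}^2_j$ that contains no infinite monochromatic increasing path for $f$.

**Theorem B.** For every standard $k\ge2$, $\mathsf{RCA}_0\vdash\mathsf{TrRT}^2_k\leftrightarrow\mathsf{ADS}$.

Thus, both over $\mathsf{RCA}_0$ and over $\omega$-models,
$$\mathsf{ADS}\equiv\mathsf{TrRT}^2_2\equiv\mathsf{TrRT}^2_3\equiv\cdots\equiv\mathsf{psRT}^2_2<\mathsf{psRT}^2_3<\mathsf{psRT}^2_4<\cdots<\mathsf{CAC}.$$
In particular, each additional relation makes the termination theorem strictly stronger.

For Theorem A we build a computable instance with a genericity property and preserve that property while adding solutions. This scheme comes from [4, 6, 9], and our multi-step requirements are modeled on Towsner's. The new ingredients are a game that builds covers (Section 3) and an online Ramsey theorem for that game (Section 4).

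## 2. Proof of Theorem B

By [2], $\mathsf{TrRT}^2_k$ implies $\mathsf{ADS}$. For the converse, assume $\mathsf{ADS}$ and let $f$ be a transitive $k$-coloring with $k\ge 2$. Put
$$E_c(x)=\{w<x:f(w,x)=c\}\cup\{x\}.$$
For $x\neq y$, let $x\prec_c y$ if the least element of $E_c(x)\mathbin\triangle E_c(y)$ lies in $E_c(y)$. Each $\prec_c$ is a lexicographic linear order and exists by $\Delta^0_1$ comprehension. For $x<y$ we have two facts.

1. *If $f(x,y)=c$, then $x\prec_c y$.* Indeed, transitivity gives $E_c(x)\subsetneq E_c(y)$.
2. *There is a $c$ with $y\prec_c x$.* If some $w<x$ has $f(w,x)\ne f(w,y)$, take the least such $w$ and let $c=f(w,x)$. Otherwise take any $c\ne f(x,y)$. The first difference is $w$ or $x$, respectively, and it lies in $E_c(x)$.

Applying $\mathsf{ADS}$ $k$ times gives an infinite set $H$ on which each $\prec_c$ agrees with $<$ or with $>$. By (2), some $\prec_c$ agrees with $>$. By (1), the color $c$ does not occur on $H$. External induction on $k$ finishes the proof. ∎

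## 3. A game that builds covers

Fix $k\ge3$. The game has finitely many *particles*, which can emit *vertices*. Each particle records how the next vertex it emits would be related to the existing vertices.

### 3.1 Shapes

Consider nonempty finite sets with a coloring $\chi$ of the ordered pairs of distinct elements by colors in $[k]$. Write $a\to_c b$ for $\chi(a,b)=c$. For disjoint such sets $Y,Z$ and colors $\alpha\ne\beta$, let $Y\oplus_{\alpha\beta}Z$ be their union, with $y\to_\alpha z$ and $z\to_\beta y$ for all $y\in Y$ and $z\in Z$. This operation is associative, and $Y\oplus_{\alpha\beta}Z=Z\oplus_{\beta\alpha}Y$.

A **shape** is a colored set built from singletons by these operations. By induction on the construction:

* each $\to_c$ is a strict partial order;
* a nonempty subset of a shape is a shape;
* substituting shapes for the points of a shape gives a shape.

A nonempty subset $C$ is a **module** if, for each $q\notin C$, the colors $\chi(p,q)$ and $\chi(q,p)$ do not depend on $p\in C$. We then write $C\to_c q$ and $q\to_c C$.

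Shapes $\chi,\chi'$ on the same set are **adjacent** if $\chi(a,b)\ne\chi'(b,a)$ for all $a\ne b$. Suppose we take an expression for a shape and change at most one subscript at each $\oplus$, keeping its two subscripts distinct. The result is an adjacent shape. Since $k\ge3$, any pair of subscripts can be changed to any other by such steps. For example,
$$12\ \rightsquigarrow\ 32\ \rightsquigarrow\ 31\ \rightsquigarrow\ 21.\tag{1}$$

### 3.2 Positions and moves

A **position** consists of a finite set $V\subseteq\mathbb N$ of vertices, a $k$-cover $(R_c)$ of $V$, a shape whose points are called particles, and sets $D_c(a)\subseteq V$ for each particle $a$ and color $c$. We require that

* $\bigcup_cD_c(a)=V$;
* $D_c(a)$ is closed under $R_c$-predecessors;
* $a\to_c b$ implies $D_c(a)\subseteq D_c(b)$.

The **initial position** has one particle and no vertices. There are four kinds of move.

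* **Split** $a$. Substitute $a'\oplus_{12}a''$ for $a$. Both new particles inherit the sets $D_c(a)$.
* **Discard** a particle, provided another remains.
* **Turn.** Replace the shape by an adjacent one. Simultaneously, add $D_c(a)$ to $D_c(b)$ whenever $a\to_c b$ in the new shape.
* **Emit** from $a$. Add a vertex $x$ larger than all existing vertices, with $w\mathrel{R_c}x$ exactly when $w\in D_c(a)$. Then add $x$ to every $D_c(a)$, and to $D_{\chi(a,b)}(b)$ for each $b\ne a$.

Each move yields a position, by transitivity of the relations $\to_c$. Relations between existing vertices never change. The *descendants* of a particle are the particle itself and those obtained from it by splitting.

A move is **inside** a module $C$ if it splits, discards or emits from a particle of $C$ without emptying $C$, or if it is a turn that changes only colors of pairs in $C$. As play proceeds, we keep the name $C$ for the set of descendants.

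### 3.3 Simulation and insulation

A position $P$ **simulates** a position $Q$ if:

* $V^Q\subseteq V^P$, and $R^P_c{\restriction}V^Q\subseteq R^Q_c$ for all $c$;
* the shape of $P$ is obtained by substituting a shape $[a]$, the **cluster** of $a$, for each particle $a$ of $Q$;
* $D^P_c(p)\cap V^Q\subseteq D^Q_c(a)$ for all $c$ and all $p\in[a]$.

Simulation is reflexive and transitive.

**Lemma 3.1.** Suppose $P$ simulates $Q$.

(a) After a move inside a cluster, $P$ still simulates $Q$.

(b) Moves of $Q$ can be copied in $P$, preserving simulation, as follows. For a discard, discard the cluster. For a turn, make the same changes between clusters. For an emission from $a$, emit the same vertex from any particle of $[a]$. For a split of $a$, if $[a]=Y\oplus_{12}Z$, take $Y$ and $Z$ as the new clusters.

*Proof.* Splits and discards are immediate.

In a turn of $P$, a set $D^P_c(p)$ with $p\in[a]$ gains only sets $D^P_c(q)$ with $q\in[a]$, or with $q\in[b]$ and $b\to_c a$ in the resulting shape of $Q$. Their traces on $V^Q$ lie in the resulting $D^Q_c(a)$. A copied turn is legal because every shape is adjacent to itself.

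An emission from $[a]$ does not change traces on the old $V^Q$. The $R_c$-predecessors of the new vertex in $V^Q$ lie in $D^Q_c(a)$. In any other cluster $[b]$, the new vertex enters only the sets of color $\chi(a,b)$. ∎

A split can always be copied by reducing the cluster to one particle and splitting it. Also, any vertex emitted from $[a]$ since $Q$ last moved may be declared *afterwards* to be an emission from $a$ in $Q$. Indeed, by (a), both simulations remain valid in the meantime.

For a nonempty set $C$ of particles and a set $W$ of vertices, the **restriction** $P|(C,W)$ is the induced position, with sets $D_c(p)\cap W$. After the particles outside $C$ are discarded, $P$ simulates this restriction.

**Lemma 3.2 (insulation).** Consider a stretch of play during which $C$ remains a module. Let $W$ be the set of vertices emitted from $C$ so far in this stretch. Call a turn *external* if it changes a color between $C$ and its complement. Assume one of the following.

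(a) There is at most one external turn.

(b) There are a color $d$ and a moment such that no external turn precedes that moment, no $q$ has $C\to_d q$ at that moment, and every later turn produces a shape with $q\to_d C$ for all $q\notin C$.

Then $P|(C,W)$ evolves exactly as if the induced moves on $C$ were played in it alone.

*Proof.* Only turns need checking. For $q\notin C$, call $(q,c)$ *exposed* if $D_c(q)$ meets $W$. It suffices to show that after every turn
$$(q,c)\text{ exposed}\ \Longrightarrow\ \text{not }q\to_c C.\tag{$*$}$$
Initially $W$ is empty, so we have the stronger property
$$(q,c)\text{ exposed}\ \Longrightarrow\ C\to_c q.\tag{$**$}$$
Apart from inheritance at a split, $(q,c)$ can become exposed only if, in the resulting shape, either $C\to_cq$, or $e\to_cq$ for a previously exposed $(e,c)$. Since $\to_c$ is a strict partial order, every move other than an external turn preserves each of $(*)$ and $(**)$.

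In case (a), suppose that just after the external turn $(q,c)$ is exposed and $q\to_cC$. Then some previously exposed $(e,c)$ has $e=q$ or $e\to_cq$. Hence $e\to_cC$ in the new shape. By $(**)$, $C\to_ce$ in the old shape. This contradicts adjacency.

In case (b), $(**)$ shows that no pair $(q,d)$ is exposed at the given moment. None becomes exposed later, since $C\to_dq$ never holds. After each later turn all arrows into $C$ have color $d$, so $(*)$ holds. ∎

In particular, any play from the initial position can be **run inside a particle**. There are no external turns, so the restriction to that particle's descendants and the new vertices reproduces the play exactly.

### 3.4 Strategies and procedures

A **run** is a finite increasing sequence of numbers. An **instruction** is a finite sequence of moves in which exactly the last is an emission, with the number of the new vertex left unspecified.

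A **strategy** $\Gamma$ assigns an instruction $\Gamma(s)$ to each run $s$, with a uniform bound on the lengths of the instructions. We require $\Gamma(s)$ to be legal in the position $\Gamma[s]$. Here $\Gamma[\varnothing]$ is the initial position, and $\Gamma[s^\frown t]$ results from performing $\Gamma(s)$ with new vertex $t$. Legality depends only on shapes, and a bare emission is always legal.

A **procedure** is an algorithm, possibly with an oracle, that plays from the initial position and is told the number of each new vertex. It must halt within a number of moves bounded independently of what it is told. A procedure becomes a strategy if we append bare emissions.

The next lemma is an online version of the standard lexicographic-product argument.

**Lemma 3.3 (pigeonhole).** Let $\Pi_1,\dots,\Pi_r$ be procedures. Suppose each vertex receives a label in $[r]$ when it is emitted. There is a procedure, reading these labels, whose final position simulates a final position of some $\Pi_\rho$ in which every vertex has label $\rho$.

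*Proof.* Induct on $r$; the case $r=1$ is trivial. Simulate $\Pi_1$ with singleton clusters. When it asks for an emission from $a$, run the procedure for $\Pi_2,\dots,\Pi_r$ inside $[a]$.

If a vertex with label 1 appears, stop the inner procedure, use that vertex as the requested emission, and reduce $[a]$ to one particle. If the inner procedure finishes without such a vertex, discard all particles outside $[a]$ and halt. The total number of moves is bounded. ∎

## 4. An online Ramsey theorem

**Theorem 4.1.** Let $1\le j<k$ and $n\in\mathbb N$. Let $S_1,\dots,S_j$ be transitive subrelations of $<$ and let $\Gamma_1,\dots,\Gamma_j$ be strategies, all computable in $X$. There are an $X$-computable strategy $\Theta$ and a number $N$ with the following property.

If $r$ is a run of length $N$ all of whose pairs lie in $\bigcup_iS_i$, then for some $i$ it contains an $S_i$-chain $s$ of length $n$ such that
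$$R_c^{\Theta[r]}{\restriction}s\subseteq R_c^{\Gamma_i[s]}\quad\text{for every }c\in[k].$$

We eliminate the relations $S_i$ one at a time. Call a pair $x<y$ **$i$-pure** if it lies in no $S_l$ with $l\ne i$. Call a run **$i$-free** if it has no $i$-pure pair.

**Proposition 4.2.** Let $2\le j<k$, let the $S_i$ be as above, let $\Delta_1,\dots,\Delta_j$ be $X$-computable strategies, and let $m_1,\dots,m_j\in\mathbb N$. Call a position **won** if, after some particles are discarded, it simulates $\Delta_i[s]$ for some $i$ and some $i$-free run $s$ of length $m_i$.

There is an $X$-computable procedure that reaches a won position whenever all pairs of emitted vertices lie in $\bigcup_iS_i$.

*Proof of Theorem 4.1 from the proposition.* Induct on $j$. For $j=1$, take $\Theta=\Gamma_1$ and $N=n$.

For $j\ge2$, let $\Delta_i$ and $m_i$ be the strategy and length given by the induction hypothesis for $(S_l,\Gamma_l)_{l\ne i}$. Let $\Theta$ be the procedure of the proposition, and let $N$ bound its number of moves. Then $r$ contains an $i$-free run $r'$ of length $m_i$ with $R_c^{\Theta[r]}{\restriction}r'\subseteq R_c^{\Delta_i[r']}$ for all $c$. All pairs of $r'$ lie in $\bigcup_{l\ne i}S_l$, so $r'$ contains the required chain. ∎

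### Proof of Proposition 4.2

Induct on $\sum_i m_i$. If some $m_i\le1$, follow $\Delta_i$ for $m_i$ emissions. So assume that all $m_i\ge2$.

Whether a position is won is decidable in $X$. Our procedure halts as soon as its position is won or a pair outside $\bigcup_iS_i$ appears. In describing it, we assume that neither has happened yet. In particular, every $i$-pure pair of vertices lies in $S_i$. Note that a position is won if it simulates a won position or has a won restriction.

#### Step 0. Armed particles

Let $K$ be a set of vertices. A particle $b$ is **$i$-armed with $K$** if emitting any vertex $y$ from $b$ gives a won position, unless $(x,y)$ is $i$-pure for some $x\in K$. It is **fully armed with $K$** if this holds for every $i\in[j]$. Under our standing assumption:

> Every vertex emitted from a particle that is $i$-armed with $K$ has an $S_i$-predecessor in $K$.

A particle armed in a restriction is armed in the whole position. If $P$ simulates $Q$ and $b$ is armed in $Q$, then every particle of $[b]$ is armed in $P$, by Lemma 3.1(b). In particular, when we play inside an armed particle, all its descendants remain armed.

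Fix $i$ and apply the induction hypothesis with $m_i$ lowered by one. The resulting procedure either wins or, after discards, simulates $\Delta_i[s]$ for an $i$-free run $s$ of length $m_i-1$. In the latter case, copy the instruction $\Delta_i(s)$ up to but not including its emission. Any particle in the cluster that is due to emit is now $i$-armed with $s$. Call this procedure $\Sigma_i$.

Let $\Sigma$ run $\Sigma_1$, then run $\Sigma_2$ inside the armed particle, and so on through $\Sigma_j$. Unless it wins, $\Sigma$ ends with a particle fully armed with the nonempty set of vertices that $\Sigma$ emitted.

#### Step 1. Making $S_i$-relations persist

We let the real position $P$ simulate a second position $Q$, starting from the initial position. We show that we can make arbitrary moves in $Q$ while computing sets $T_i(a)\subseteq V^Q$, for $i\in[j]$ and each particle $a$ of $Q$, with these properties.

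* **(T1)** If $a$ emits $y$, then $x\mathrel{S_i}y$ for every $x$ that was in $T_i(a)$.
* **(T2)** The sets $T_i$ never shrink, and they are inherited at splits.
* **(T3)** $\bigcup_iT_i(a)=V^Q$.
* **(T4)** If $a$ is $i$-armed with $K$ in $Q$, and $x\in V^Q$ satisfies $x\mathrel{S_i}z$ for all $z\in K$, then $x\in T_i(a)$.

To **refresh** a particle of $P$, run the procedure of Lemma 3.3 inside it, with every $\Pi_\rho$ equal to $\Sigma$. Label a new vertex $y$ by the function that sends $x\in V^Q$ to the least $i$ with $x\mathrel{S_i}y$. The refresh produces a nonempty **block** $B$ of equally labeled vertices and a particle, the **tip**, that is fully armed with $B$. The tip is already armed in the restriction to the particles and vertices of this refresh.

Begin by refreshing the initial particle. From then on, each cluster $[a]$ has a current tip and a current block $B(a)$. Copy the moves of $Q$ as follows.

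* Copy turns and discards as in Lemma 3.1.
* Copy an emission by emitting from the tip.
* To copy a split, split the tip and refresh both halves. Then discard the particles of the cluster that do not descend from the old tip. The descendants of the two halves are the new clusters.

After each move of $Q$, perform a **round**. In each cluster in turn, refresh the tip, and then discard the particles of that cluster that do not descend from the old tip. After the round, put
$$T_i(a)=\{x\in V^Q: x\mathrel{S_i}z\text{ for all }z\in B(a)\}.$$

Consider the module of descendants of a refreshed particle. From the start of that refresh to the end of the refresh of its tip (or of both halves of its tip), the module undergoes at most one external turn, namely a copied turn of $Q$. By Lemma 3.2(a), its restriction changes after the first refresh only through moves inside the tip. So throughout this time the descendants of the tip stay fully armed with the old block.

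Therefore an emission of $Q$ from $a$, and every vertex of the next block, has an $S_i$-predecessor in $B(a)$ for each $i$. Transitivity of $S_i$ gives (T1) and (T2). Equality of the labels in a block gives (T3). For (T4), note that $B(a)$ was emitted from $[a]$ while $P$ simulated the current $Q$. So every vertex of $B(a)$ has an $S_i$-predecessor in $K$.

Boundedly many moves of $Q$ cost boundedly many moves of $P$, and $P$ is won if $Q$ is. **From now on we play in $Q$.**

#### Step 2. Transferring a set $T_i$

*Claim. Let $\{h,l\}$ be a two-particle module, let $i\in[j]$, and let $U$ be the current set $T_i(h)$. By boundedly many moves inside this module, we can replace it with a single descendant $l^*$ of $l$ such that $U\subseteq T_i(l^*)$.*

Turn the module into $h\oplus_{12}l$. Inside it, simulate $\Sigma_i$ so that every cluster has the form $h_a\oplus_{12}l_a$, where $h_a$ descends from $h$ and $l_a$ descends from $l$. Copy turns and discards directly, and copy emissions using $h_a$.

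To copy a split, split both particles of the cluster. This gives
$$h'\oplus_{12}(h''\oplus_{12}l')\oplus_{12}l''.$$
Apply the turns (1) to the middle pair. The cluster becomes
$$(h'\oplus_{12}l')\oplus_{12}(h''\oplus_{12}l''),$$
which has the form required by Lemma 3.1(b).

At the end, both particles of some cluster $[b]$ are $i$-armed with the set $K$ of vertices emitted in this simulation. All these vertices came from descendants of $h$. By (T1) and (T2), $x\mathrel{S_i}z$ for all $x\in U$ and $z\in K$. By (T4), $U\subseteq T_i(l_b)$. Keep $l^*=l_b$ and discard the rest of the module. This proves the claim.

#### Step 3. Emitting a vertex that omits a relation

*Claim. Let $a$ be a particle. In boundedly many moves we can either win or do the following. Playing inside $a$, and ending with a single descendant of $a$, we produce a vertex $x$ and an index $o(x)\in[j]$ such that $(x,y)$ is not $o(x)$-pure for any vertex $y$ emitted in $Q$ after these moves.*

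Split $a$ into $a'$ and $a''$. Call all particles other than $a''$ *observers*. Inside $a''$, run the procedure of Lemma 3.3 with every $\Pi_\rho$ equal to $\Sigma$. This time, label a new vertex $x$ by the function that sends each observer $q$ to the least $i$ with $x\in T_i(q)$. This function is defined by (T3).

Let $C$ be the resulting module of descendants of $a''$. Some $b\in C$ is fully armed, in the restriction to $C$ and its new vertices, with a nonempty set $K$ whose vertices share a label $g$. Thus $K\subseteq T_{g(q)}(q)$ for every observer $q$.

**Case 1: $g$ is not onto $[j]$.** Choose $x\in K$ and choose $o(x)$ outside the range of $g$. Discard $C$. Every later vertex $y$ comes from a descendant of some observer $q$, so $x\mathrel{S_{g(q)}}y$ by (T1) and (T2). Hence $(x,y)$ is not $o(x)$-pure.

**Case 2: $g$ is onto $[j]$.** We show that we win. Choose observers $q_1,\dots,q_j$ with $g(q_i)=i$, and discard the other observers. Since $j<k$, there is a color $d\in[k]$ such that $C\to_dq_i$ holds for no $i$. This is where the hypothesis $j<k$ is used.

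Since $C$ is a module, the current shape can be written as
$$(\cdots((C\oplus_{\alpha_1\beta_1}Y_1)\oplus_{\alpha_2\beta_2}Y_2)\cdots)\oplus_{\alpha_r\beta_r}Y_r,$$
and no $\alpha_t$ equals $d$. In one turn, change every $\beta_t$ to $d$. In a second turn, change every $\alpha_t$ to $\alpha_1$. By associativity, the shape is now $C\oplus_{\alpha_1d}Y$, where $Y=\{q_1,\dots,q_j\}$.

By turns inside $Y$, make all its subscripts $12$, so that its particles form a line. The first two particles of a line form a module. Apply Step 2 repeatedly, with $l$ the first particle, $h=q_i$ the second, and index $i$. After $j-1$ applications, $Y$ consists of a single particle $q$. By (T2), $K\subseteq T_i(q)$ for every $i\in[j]$.

Emit a vertex $w$ from $q$. By (T1), $x\mathrel{S_i}w$ for every $x\in K$ and every $i$. By Lemma 3.2(b), $b$ is still fully armed with $K$.

Now emit $y$ from $b$. For some $i$ we have $w\mathrel{S_i}y$, and hence $x\mathrel{S_i}y$ for all $x\in K$. Choose $i'\ne i$ in $[j]$. No pair $(x,y)$ with $x\in K$ is $i'$-pure. Since $b$ was $i'$-armed with $K$, the position is won. This proves the claim.

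#### Step 4. Conclusion

Let $Q$ simulate a third position $Q'$ with singleton clusters, starting from the initial position. Copy non-emitting moves directly. Carry out each emission of $Q'$ by Step 3, using the vertex $x$ and giving it the label $o(x)$.

In $Q'$, play the procedure of Lemma 3.3, where $\Pi_i$ follows $\Delta_i$ for $m_i$ emissions. Unless we win earlier, $Q'$ ends by simulating some $\Delta_i[s]$ with $|s|=m_i$ and $o(x)=i$ for all $x\in s$. By Step 3, $s$ is $i$-free. So $Q'$ is won, and therefore so are $Q$ and $P$.

Every step is effective in $X$ and uses boundedly many moves. ∎

## 5. A computable generic cover

A **test** is a pair $(\Gamma,I)$, where $\Gamma$ is a strategy and $I_0<I_1<\cdots$ are nonempty finite sets, given by canonical indices. Let $R$ be a $k$-cover of $\mathbb N$. A run $s$ is **realized** for the test if
$$x\mathrel{R_c}y\ \Longrightarrow\ t\mathrel{R_c^{\Gamma[s]}}t'$$
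for all $c$, all $t<t'$ in $s$, all $x\in I_t$ and all $y\in I_{t'}$. Initial segments of realized runs are realized. We call $R$ **generic over $X$** if every $X$-computable test has realized runs of every length.

**Lemma 5.1.** If $R$ is generic over $X$, then $X$ computes no infinite $R_c$-chain.

*Proof.* Suppose $x_0<x_1<\cdots$ is such a chain, and put $I_t=\{x_t\}$. Split the initial particle and emit once from each half. Depending on which half emits first, the two vertices are related only by color 1 or only by color 2. Choose the order for which this color differs from $c$. A realized run of length two gives a contradiction. ∎

**Lemma 5.2.** There is a computable $k$-cover $R$ that is generic over $\varnothing$ and **stable**, meaning that for all $x$ and $c$ the truth value of $x\mathrel{R_c}y$ is eventually constant in $y$.

*Proof.* List all pairs consisting of a partial computable test and a length $N_e$. We use finite injury.

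Requirement $e$ maintains an *attempt*. This consists of markers $v_0<\dots<v_l$, with $l\le N_e$, and a run $(t_0,\dots,t_{l-1})$ such that $I_{t_i}\subseteq[v_i,v_{i+1})$. If $l>0$, the attempt also includes legal instructions for all initial segments of the run, including the run itself. These instructions determine a cover on $l+1$ vertices, the last being the vertex about to be emitted. For $i<i'\le l$, let $C_e(i,i')$ be the set of colors relating the $i$th vertex to the $i'$th.

Initially every attempt has $l=0$ and $v_0=0$. At stage $y$, look for the least $e<y$ with $l<N_e$ for which $y$ steps of search find a next entry $t_l$ with $I_{t_l}\subseteq[v_l,y)$, together with the required instructions. If there is one, extend its attempt by setting $v_{l+1}=y$. Reset all lower-priority attempts to $l=0$ and $v_0=y$.

The first marker of $e+1$ always equals the last marker of $e$. So the intervals $[v_i,v_{i+1})$ of all attempts partition an initial segment of $[0,y)$. Now define the pairs $(x,y)$. If $x$ lies in the $i$th interval of $e$, whose last marker is now $v_l$, give $(x,y)$ the colors $C_e(i,l)$. If $x<y$ lies in no interval, give $(x,y)$ all colors. Every pair receives a color.

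To check transitivity, suppose $x\mathrel{R_c}y\mathrel{R_c}w$. We may assume that at stage $w$ the number $x$ lies in the $i$th interval of some $e$, whose last marker is $v_l$. Let $i'$ be greatest with $v_{i'}\le y$.

* If $i'=i$, then $(x,w)$ and $(y,w)$ have the same colors.
* If $i'>i$, then at stage $y$ the attempt of $e$ was the initial part ending at $v_{i'}$. So $c\in C_e(i,i')$. Either $i'=l$ or $c\in C_e(i',l)$. In both cases $c\in C_e(i,l)$.

Thus $x\mathrel{R_c}w$.

Each requirement acts at most $N_e$ times after its last reset, so every attempt stabilizes. If the test of $e$ is total, its final attempt has $l=N_e$, and its run is realized by construction. Infinitely many final attempts have $l>0$, so every $x$ eventually lies in a fixed interval of a final attempt. This gives stability. ∎

Fix this cover $R$ for the rest of the paper.

## 6. Preserving genericity

We use the decomposition into a cohesive step and a stable step from [1].

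A **requirement** is a pair $(\Phi,N)$, where $\Phi$ is a Turing functional and $N\ge1$. We view $\Phi^{X\oplus G}$ as computing a test with sets $J_0<J_1<\cdots$ and instructions of at most $N$ moves. Outputs that violate these rules count as divergent. A finite sequence $p$ **meets** the requirement if the part of the test computed from $X\oplus p$ already exhibits a realized run of length $N$.

For $R$ to be generic over $X\oplus G$, it suffices that for each requirement either $\Phi^{X\oplus G}$ is partial or an initial segment of $G$ meets it.

A **tracking** of $(\Phi,N)$ consists of the following $X$-computable data:

* nonempty finite sets $I_0<I_1<\cdots$;
* a nonempty set $\mathcal T$ of runs, closed under initial segments;
* for each $s\in\mathcal T$, a finite sequence $p_s$ and a run $u_s$ of length $|s|$, both of which are extended when $s$ is extended.

We require that $\Phi^{X\oplus p_s}$ compute the instruction for $u_s$, and compute sets $J_{u_s(r)}\subseteq I_{s(r)}$ for all $r<|s|$.

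A tracking defines an $X$-computable strategy $\Gamma$. For $s\in\mathcal T$, use the instruction computed for $u_s$. Otherwise use a bare emission. If $s\in\mathcal T$ has length $N$ and is realized for $(\Gamma,I)$, then $p_s$ meets $(\Phi,N)$.

**Lemma 6.1.** If $R$ is generic over $X$, there is an infinite $G$, cohesive for the $X$-computable sets, such that $R$ is generic over $X\oplus G$.

*Proof.* Use Mathias conditions $(p,Y)$, where $p$ is a finite increasing sequence and $Y$ is an infinite $X$-computable set. A sufficiently generic $G$ is infinite and cohesive.

Fix a condition and a requirement $(\Phi,N)$, and suppose no extension forces $\Phi$ to be partial. Then any extension of $p$ from $Y$ can be extended further from $Y$ to make any finitely many computations converge.

Build a tracking in which $\mathcal T$ is the set of all runs. Start with an extension $p_\varnothing$ of $p$ from $Y$ that computes the first instruction. At step $t$, consider each of the finitely many runs $s$ with entries below $t$. Search for an extension $p_{s^\frown t}$ of $p_s$ from $Y$, and a run $u_{s^\frown t}=u_s{}^\frown u$, such that the instruction for this run and the set $J_u$ are computed, with $J_u$ above all earlier $I_{t'}$. Let $I_t$ be the union of the sets found.

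Genericity over $X$ gives a realized run $s$ of length $N$. Then $p_s$, with a tail of $Y$, is an extension meeting the requirement. ∎

**Lemma 6.2.** Let $j<k$. If $R$ is generic over $X$ and $(S_1,\dots,S_j)$ is a stable $X$-computable cover of $\mathbb N$, then some $S_i$ has an infinite chain $G$ such that $R$ is generic over $X\oplus G$.

*Proof.* Let $A_i=\{x:x\mathrel{S_i}z\text{ for almost all }z\}$. This set is closed under $S_i$-predecessors. Let $L$ be the set of $i$ for which $A_i$ is infinite. By stability, all numbers beyond some fixed bound lie in $\bigcup_{i\in L}A_i$.

A condition is a tuple $(p_i)_{i\in L}$, where $p_i$ is a finite $S_i$-chain inside $A_i$. Every coordinate can be lengthened. We claim that for any condition and any requirements $(\Phi_i,N_i)_{i\in L}$, there are an extension and an $i$ such that the $i$th coordinate meets $(\Phi_i,N_i)$ or forces $\Phi_i$ to be partial.

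The claim proves the lemma. A sufficiently generic sequence of conditions gives infinite chains $G_i$. If each $G_i$ failed some requirement, the tuple of failed requirements would contradict the claim.

Suppose the claim fails at $(p_i)_{i\in L}$. We compute from $X$ numbers $z_0<z_1<\cdots$ beyond the fixed bound, and write $t\prec_it'$ for $z_t\mathrel{S_i}z_{t'}$. At the same time we build a tracking of each $(\Phi_i,N_i)$, with common sets $I_t$, where $\mathcal T_i$ is the set of $\prec_i$-chains. Let $\Gamma_i$ be the associated strategy.

The sequence $p^i_\varnothing$ is a fixed $S_i$-chain inside $A_i$ that extends $p_i$ and computes the first instruction. If $s$ ends in $t$, then $p^i_s$ will be an $S_i$-chain whose entries are all $S_i$-predecessors of $z_t$.

At step $t$, search for $z_t$ and finite data satisfying the following.

1. Every $t'<t$ has $t'\prec_it$ for some $i\in L$.
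2. For each $i\in L$ and each $\prec_i$-chain $s$ ending in $t$, the sequences $p^i_s$ and $u^i_s$ have the properties required above. The set $J_u$ for the last entry $u$ of $u^i_s$ lies above all earlier $I_{t'}$. We let $I_t$ be the union of these sets.
3. If $t'<t$ ends a $\prec_i$-chain of length $N_i$ that is realized for $(\Gamma_i,I)$, then $t'\not\prec_it$.

The search is effective in $X$, because $R$ is computable. We show that it succeeds.

Let $s$ be a $\prec_i$-chain with entries below $t$ that is empty or ends in some $t'$ with $z_{t'}\in A_i$. Then $p^i_s$ lies inside $A_i$. Since partiality cannot be forced, it extends inside $A_i$ to provide the next computations required in (2). Choose such extensions for all these $i$ and $s$.

Now take $z_t$ so large that it is an $S_i$-successor of every entry of the extensions chosen for $i$, and that
$$z_{t'}\mathrel{S_i}z_t\iff z_{t'}\in A_i\qquad(t'<t,\ i\in L).$$
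Then (1) and (2) hold. For (3), suppose $t'$ ends a realized $\prec_i$-chain $s$ of length $N_i$. Then $p^i_s$ meets $(\Phi_i,N_i)$. Since the claim fails, $p^i_s$ is not inside $A_i$. Hence $z_{t'}\notin A_i$, as required.

So the construction is total, and $(\prec_i)_{i\in L}$ is an $X$-computable cover by fewer than $k$ relations. Apply Theorem 4.1 to this cover and the strategies $\Gamma_i$, with $n=1+\max_iN_i$. Let $\Theta$ and $N$ be the result.

By genericity, the test $(\Theta,I)$ has a realized run $r$ of length $N$. For some $i$, it contains a $\prec_i$-chain $s$ of length $n$ with $R_c^{\Theta[r]}{\restriction}s\subseteq R_c^{\Gamma_i[s]}$ for all $c$. Thus $s$ is realized for $(\Gamma_i,I)$. Its first $N_i+1$ entries contradict (3). ∎

### Proof of Theorem A

Let $k=j+1$ and take $R$ from Lemma 5.2. Suppose $R$ is generic over $X$, and let $S$ be an $X$-computable $j$-cover of $\mathbb N$. Lemma 6.1 gives a cohesive set $G$ such that $R$ is generic over $X\oplus G$. The restriction of $S$ to $G$ is stable. Identify $G$ with $\mathbb N$ by its increasing enumeration. Lemma 6.2 then gives an infinite chain $H$ for $S$ such that $R$ is generic over $X\oplus G\oplus H$.

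Iterating with the usual bookkeeping, we obtain sets $\varnothing=X_0\le_TX_1\le_T\cdots$ such that $R$ is generic over every $X_n$, and every $j$-cover computable in some $X_n$ has an infinite chain computable in some $X_m$. The Turing ideal generated by the $X_n$ is an $\omega$-model of $\mathsf{RCA}_0+\mathsf{psRT}^2_j$.

Let $f(x,y)$ be the least $c$ with $x\mathrel{R_c}y$. This coloring is computable and stable. A monochromatic increasing path for $f$ is an $R_c$-chain for some $c$. By Lemma 5.1, the model contains no infinite one. ∎

**Remark.** The procedure of Section 4 adapts its moves to the relations $S_i$ as they are revealed, so the proof does not show that $\mathsf{WKL}$ preserves genericity. We leave open whether the hierarchy remains strict over $\mathsf{WKL}_0$.
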